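\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\wdt}{wd}
\DeclareMathOperator{\dist}{dist}

\title{Bounded hyperbolic components of the cosine family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the bounded hyperbolic components of the two-parameter family $a\cos z+b$. A component is relatively compact in the parameter space if and only if the two critical values lie in different Fatou components. It follows that on every curve $\Sp$ of maps with a critical point of period $p$, the components of type B, C and D are bounded disks, whereas for $p\ge2$ those of type A are unbounded. We also prove that the components of type C and D in $\Sp$ are Jordan domains. Qiu and Wang had treated the curve $\mathcal S_1$.
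\end{abstract}

\section{Introduction}\label{sec:intro}

One of the first questions about a hyperbolic component is whether its maps can degenerate. For polynomials with connected Julia sets they cannot, since the connectedness locus is compact (\cite{BH88}). For rational maps the answer depends on the component, and boundedness theorems require a careful study of degenerating sequences (\cite{Eps00,NP22}). In the exponential family every hyperbolic component is unbounded (see \cite{EL92,RS09}).

This paper answers the question for the cosine family
$$f_\lambda(z)=a\cos z+b,\qquad \lambda=(a,b)\in\mathcal P=\C^*\times\C .$$
Every map $Ae^z+Be^{-z}$ with $AB\ne0$ is affinely conjugate to one of these. The critical points are the multiples of $\pi$, the critical values are $v_\pm=b\pm a$, and there is no finite asymptotic value. A map is hyperbolic if both critical values are attracted by attracting cycles. Following the classification of cubic polynomials (\cite{Mil09}), a hyperbolic component has one of four types:
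\begin{itemize}
\item Type A (adjacent): $v_+$ and $v_-$ lie in the same Fatou component;
\item Type B (bitransitive): they lie in different members of one cycle of Fatou components;
\item Type C (capture): one of them lies in a Fatou component which is not periodic;
\item Type D (disjoint): they are attracted by different cycles.
\end{itemize}

Let $\Sp\subset\mathcal P$ be the set of parameters for which $0$ has exact period $p$. The closest earlier work is that of Qiu and Wang \cite{QW26} on $\mathcal S_1=\{a(\cos z-1):a\in\C^*\}$, where type B does not occur. They showed that the components of type C and D in $\mathcal S_1$ are bounded Jordan domains, that those of type C are quasidisks, and that the only component of type A is a bounded Jordan domain punctured at $a=0$. Our main result removes the assumption that a critical point is fixed, or even periodic.

\begin{theorem}\label{thm:main}
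A hyperbolic component of $\mathcal P$ is relatively compact in $\mathcal P$ if and only if it is of type B, C or D. On every component of type A, the conjugacy invariant $\bigl|\log|a|\bigr|+|\im b|$ is unbounded.
\end{theorem}

Bergweiler, Fagella and Rempe-Gillen \cite[Theorem 1.4]{BFR15} proved that the Fatou components of a hyperbolic cosine map are either all bounded or all unbounded, and the second case is type A. So Theorem \ref{thm:main} says that \emph{a hyperbolic component is bounded exactly when the Fatou components of its maps are bounded}.

For the curves $\Sp$ we obtain the following. In particular, the statement of \cite{QW26} that all components are bounded fails for every $p\ge2$, and it fails only for type A.

\begin{theorem}\label{thm:slices}
For every $p\ge1$, $\Sp$ is a smooth curve. Its hyperbolic components of type B, C and D are relatively compact in $\Sp$ and conformally isomorphic to $\D$. Those of type A are not relatively compact. For every $p\ge2$, components of type A exist, and all of them are unbounded in $\C^2$.
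\end{theorem}

\begin{theorem}\label{thm:jordan}
For every $p\ge1$, the hyperbolic components of type C and D in $\Sp$ are Jordan domains.
\end{theorem}

For cubic polynomials with a periodic critical point, X. Wang \cite{Wan21} proved that all bounded components are Jordan domains. We do not decide this for type B in the cosine family, and we do not extend the quasidisk theorem of \cite{QW26}.

The proofs use neither puzzles nor the results of \cite{QW26}. Outside type A, a pair of eventually periodic rays crosses the plane from bottom to top. If the parameter degenerates, these rays force the two critical values to collide at a preperiodic point of a rescaling limit. The limit is then postsingularly finite, which is incompatible with the attracting cycle. The use of rescaled limits goes back to Epstein \cite{Eps00}, and our estimate for inverse branches is that of Eremenko and Lyubich \cite{EL92}. The idea of controlling limits of rays through univalent neighbourhoods also appears in work of Petersen and Zakeri \cite{PZ} on polynomials. The deformations in \S\ref{sec:bounded} and \S\ref{sec:param}, and the holomorphic motion in \S\ref{sec:jordan}, adapt methods from \cite{BH88,Roe07,QRWY15,Wan21}.

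In \S\ref{sec:basic} we construct the pair of rays. The a priori bound, which is the core of the paper, is proved in \S\ref{sec:apriori}. Theorems \ref{thm:main}, \ref{thm:slices} and \ref{thm:jordan} are proved in \S\ref{sec:bounded}, \S\ref{sec:param} and \S\ref{sec:jordan} respectively.

\section{Basic properties}\label{sec:basic}

We write $h(z)=|\im z|$ and $\wdt(X)=\sup_X\re z-\inf_X\re z$. The fibres of a cosine map are the orbits of the group $G=\{z\mapsto\pm z+2k\pi:k\in\Z\}$.

\subsection{Hyperbolic maps and their deformations}

\begin{lemma}\label{lm:hyp}
Let $\mathcal H$ be a hyperbolic component of $\mathcal P$ and $f\in\mathcal H$.
\begin{enumerate}
\item If $f$ is not of type A, its Fatou components are bounded Jordan domains.
\item For every compact forward invariant set $X\subset J(f)$ there is $\delta>0$ such that two orbits in $X$ which remain within distance $\delta$ coincide.
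\item The map $f=f_0$ is joined to any other map of $\mathcal H$ by a path $f_t$ in $\mathcal H$ with the following property. There is an isotopy $H_t$ of $\hat\C$ fixing $\infty$, with $H_0=\mathrm{id}$, which conjugates $f_0$ on $J(f_0)$ to $f_t$ on $J(f_t)$. On $J(f_0)$ it commutes with $z\mapsto z+2\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1 is \cite[Corollary 1.3 and Theorem 1.4]{BFR15}. Statement 2 follows from the uniform expansion of a conformal metric near $J(f)$ (\cite[Lemma 5.1]{Rem09}). For 3, the Julia set moves holomorphically near a hyperbolic parameter (\cite[\S8]{EL92}). Extend this motion to $\hat\C$ by Slodkowski's theorem \cite{Slo91} along the segments of a polygonal path. For $z\in J(f_0)$, both $H_t(z+2\pi)$ and $H_t(z)+2\pi$ lift the path $H_t(f_0(z))$, which avoids the critical values. Hence they agree.
\end{proof}

If a point $z_t$ moves continuously in the Fatou set of $f_t$, then $H_t^{-1}(z_t)$ stays in one Fatou component of $f_0$. In particular the type is constant on $\mathcal H$.

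\begin{lemma}\label{lm:qc}
Let $f$ be a cosine map, $\xi:\C\to\C$ a quasiconformal map, and $\nu$ a Beltrami coefficient with $\|\nu\|_\infty<1$ which is invariant under $g=\xi\circ f$. Let $\omega$ be the quasiconformal map with coefficient $\nu$ fixing $0$ and $\pi$. Then $\omega$ commutes with $G$, and $\omega\circ g\circ\omega^{-1}$ is the cosine map with critical values $\omega(\xi(v_\pm))$.
\end{lemma}
\begin{proof}
The coefficient $\nu$ is $G$-invariant. So $\omega$ conjugates the involutions $-z$ and $2\pi-z$ to conformal involutions fixing $0$ and $\pi$, that is, to themselves. They generate $G$. The fibres of the entire function $\omega\circ g\circ\omega^{-1}$ are therefore the $G$-orbits, so it is an injective entire function of $\cos z$.
\end{proof}

\subsection{Dynamic rays}

Cut the plane along $[v_-,v_+]$ and along a horizontal half-line issuing from a critical value. The preimage of the cut plane consists of half-strips indexed by $\{+,-\}\times\Z$. The escaping set consists of dynamic rays and some of their landing points (\cite{RS08}). The address of a ray lists the half-strips which contain the far ends of the ray and of its images. Let $\sigma$ be the shift, and let $\Sigma_M$ be the compact space of addresses whose integer entries have modulus at most $M$. We use the following known description.

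\begin{proposition}\label{prop:rays}
Let $f$ be a hyperbolic cosine map.
\begin{enumerate}
\item For each bounded address $s$, the dynamic ray lands at a non-escaping point $x(s)$. Its closure $g_s$ is mapped homeomorphically onto $g_{\sigma s}$. Different arcs $g_s$ meet at most in their landing points.
\item The cyclic order at $\infty$ of three different rays is determined by finitely many entries of their addresses.
\item The map $x$ is continuous on each $\Sigma_M$, and each compact forward invariant subset of $J(f)$ lies in $x(\Sigma_M)$ for some $M$.
\end{enumerate}
\end{proposition}

This is the part concerning bounded addresses of the semiconjugacy theorem \cite[Theorem 5.2]{Rem09}; see also \cite{Mih12} and, for the explicit cosine model, \cite{Par23}. That theorem maps a Cantor bouquet continuously and properly onto $J(f)$, respecting the dynamics and the addresses, and homeomorphically on escaping points. The preimage of a compact invariant set is thus a compact invariant subset of the bouquet, and such a set consists of endpoints with uniformly bounded addresses.

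\begin{definition}\label{def:ray}
A \emph{$q$-ray} of a cosine map $f$ is a set $\gamma\subset J(f)$ with the following properties. Each $f^j(\gamma)$, $j\ge0$, is closed in $\C$ and homeomorphic to $[0,\infty)$. The iterates of $f$ are injective on $\gamma$. All points of $\gamma$ except its endpoint escape, and $f^{2q}(\gamma)=f^q(\gamma)$.

A \emph{line} is the union of two $q$-rays which meet exactly in their common endpoint. It is a \emph{transversal} if $\im z$ tends to $+\infty$ along one ray and to $-\infty$ along the other.
\end{definition}

We order a ray from its endpoint towards $\infty$. If $s$ is eventually periodic, $g_s$ is a $q$-ray for a suitable $q$. On a $q$-ray $\gamma$ we have $h\to\infty$, because $f$ is bounded on horizontal strips. The same holds on $f(\gamma)$, so $\arg(f-b)$ is bounded on the far end of $\gamma$. Since $f(z)-b\sim\frac a2e^{\mp iz}$ as $\im z\to\pm\infty$, the real part is bounded on $\gamma$.

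\begin{lemma}\label{lm:sep}
Let $f$ be hyperbolic and not of type A. Any two Fatou components $U\ne V$ are separated by a line. The line obtained for the components containing $0$ and $\pi$ is a transversal.
\end{lemma}
\begin{proof}
Choose $M$ with $\partial U\cup\partial V\subset x(\Sigma_M)$, and $t\in\Sigma_M$ with $x(t)\in\partial V\setminus\partial U$. The set $\Lambda=\Sigma_M\cap x^{-1}(\partial U)$ is compact and omits $t$. So it contains two neighbours $s\ne s'$ of $t$, one on each side in the cyclic order. If $x(s)\ne x(s')$, join these points by a crosscut of $U$. The resulting curve through $g_s$ and $g_{s'}$ has an open arc of $\partial U$ on each side. A ray landing on the arc on the side of $g_t$ contradicts the choice of $s,s'$. Hence $x(s)=x(s')$. Fix $t'\in\Lambda$ with $x(t')\neq x(s)$. The pair $s,s'$ separates $t$ from $t'$.

Take $\delta$ from Lemma \ref{lm:hyp} for $X=x(\Sigma_M)$. Take $n$ so large that addresses sharing their first $n$ entries have landing points within $\delta/2$. Regard $(s,s')$ as a sequence of pairs of symbols. Some block of length $n$ occurs in it at two positions beyond $n$. Repeating the part between them gives an eventually periodic pair $(\tilde s,\tilde s')$. It shares its first $n$ entries with $(s,s')$, and each of its blocks of length $n$ occurs in $(s,s')$. The orbits of $x(\tilde s)$ and $x(\tilde s')$ thus remain within $\delta$, so these points coincide. For large $n$ the line $L=g_{\tilde s}\cup g_{\tilde s'}$ separates $g_t$ from $g_{t'}$, and hence $V$ from $U$.

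The points $0$ and $\pi$ lie in different Fatou components, since their images do. Let $L$ separate them, and suppose that both its ends go upwards; the other case is symmetric. One side $W$ of $L$ lies in an upward half-strip and contains a point $c\in\{0,\pi\}$. The domains $W$ and $2c-W$ intersect, and neither contains the boundary of the other. So $L$ meets $2c-L$. As $f$ is injective on each ray and $c\notin L$, the two rays of $L$ contain escaping points with the same image. The image rays then coincide, and by uniqueness of lifts one ray of $L$ is the reflection of the other in $c$. This is absurd, as both go upwards.
\end{proof}

\begin{definition}\label{def:adm}
A cosine map $f$ is \emph{$(q,N)$-admissible}, with data $K,\Gamma,L$, if
\begin{enumerate}
\item $f$ has an attracting cycle of period dividing $q$;
\item $K$ is compact, $f(K)\subset K$, and $0,\pi\in K$;
\item $\Gamma$ is the union of a finite forward invariant family of $q$-rays, two of which form the transversal $L$;
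\item $|\re z|\le\wdt(L)+N$ for all $z\in K\cup\Gamma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:adm}
Let $\mathcal H$ be a component of type B, C or D. There are $q,N$ such that every $f\in\mathcal H$ is $(q,N)$-admissible. Here $K$ is the union of the closures of the Fatou components which meet the orbits of $0$ and $\pi$, and any two of these components are separated by a line in $\Gamma$.
\end{lemma}
\begin{proof}
Fix $f_0\in\mathcal H$. Its set $K$ involves finitely many components, so it is compact. Lemma \ref{lm:sep} gives $L$, $\Gamma$ and $q$. For large $n$, the set $K\cup\Gamma$ lies between the disjoint lines $L\pm2n\pi$.

Transport all these sets by the isotopy $H_t$ of Lemma \ref{lm:hyp}. It takes $q$-rays to $q$-rays, and $K$ to the corresponding set for $f_t$. The maps $f_t$ are uniformly bounded on $\mathbb R$, so the far ends of $H_t(L)$ never meet $\mathbb R$. Thus $H_t(L)$ is a transversal. The transported set $K\cup\Gamma$ lies between $H_t(L)\pm2n\pi$, hence in a vertical strip of width $\wdt(H_t(L))+4n\pi$. This strip contains $0$, so we can take $N=4n\pi$.
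\end{proof}

\section{A priori bounds}\label{sec:apriori}

\begin{theorem}\label{thm:apriori}
For given $q$ and $N$, the quantity
$$R=\max\Bigl\{\sup_{K\cup\Gamma}|\re z|,\ \max_K h,\ \log\frac1{|a|}\Bigr\}$$
is bounded over all $(q,N)$-admissible maps and their data.
\end{theorem}

Suppose that $R\to\infty$ along a sequence of admissible maps. We omit the index of the sequence and pass to subsequences freely. The letters $C,c$ denote positive constants independent of the index. Put $F=f^q$ and $\ell=\log R$, and define $Y$ by
$$|a|e^Y=100R .$$
Since $v_\pm\in K$, we have $|a|\le\sqrt2R$ and $|\re b|,h(b)\le R$. Hence $e^Y\ge70$ and $Y\le2R$. Both $|\cos z|$ and $|\sin z|$ lie between $\sinh h(z)$ and $\cosh h(z)$. Therefore, with $y=h(z)-Y$,
\begin{equation}\label{eq:size}
|f(z)-b|,\ |f'(z)|\le51Re^{\max(y,0)},\qquad |f(z)-b|\ge49Re^{y}\ \text{ if }y\ge0 .
\end{equation}
As $f(K)\subset K\subset D(b,3R)$, it follows that $K\subset\{h<Y\}$. So all inverse branches of all iterates are defined and univalent on the half-planes $\{\pm\im z\ge Y\}$. If $z\in\Gamma$ and $y\ge0$, then $|\re f(z)|\le R$, and \eqref{eq:size} gives
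\begin{equation}\label{eq:height}
46Re^y\le h(f(z))\le52Re^y .
\end{equation}
In particular $h(f(z))\ge h(z)+R$. So the endpoints of the rays, having finite orbits, lie in $\{h<Y\}$.

\subsection{Estimates for the rays}

Let $\gamma$ be a ray of $\Gamma$. Its \emph{tail} is the unbounded component of $\gamma\cap\{h\ge Y\}$.

\begin{lemma}\label{lm:tail}
The tail contains $\gamma\cap\{h\ge Y+1\}$ and has width at most $1$. If $z$ precedes $z'$ on the tail, then $h(z)<h(z')+1$.
\end{lemma}
\begin{proof}
Let $I$ be a nondegenerate component of $\gamma\cap\{h\ge Y\}$. On $I$ we have $f(z)-b=\frac a2e^{\mp iz}(1+e^{\pm2iz})$ and $|\re(f(z)-b)|\le\frac2{49}|f(z)-b|$. Comparing arguments gives $\wdt(I)\le1$.

The set $f(I)$ lies in one of the convex half-strips $\{|\re w|\le R,\ \pm\im w\ge46R\}$. There the derivative of $f^{-1}$ has modulus $|(w-v_+)(w-v_-)|^{-1/2}<1/2$. So $f$ at least doubles distances on $I$, and likewise on each $f^n(I)$. Hence for $z\ne z'$ in $I$, the heights of $f^n(z)$ and $f^n(z')$ eventually differ by more than $1$. By \eqref{eq:height}, once one height exceeds the other by at least $1$, it does so by more than $1$ at all later times. We then call the corresponding point \emph{faster}.

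This relation is open, and the set of pairs $(z,z')$ with $z$ preceding $z'$ in $I$ is connected. So either the later point is always faster, or the earlier point is. If $I$ is bounded, its fastest point is an end of $I$, of height $Y$, and so $I\subset\{h<Y+1\}$. On the tail $h$ is unbounded, so the later point is faster.
\end{proof}

Let $e(\gamma)$ be the first point of $\gamma$ of height $Y+3$. For $m\ge0$ define $e_m\in\gamma$ by $f^m(e_m)=e(f^m(\gamma))$. By \eqref{eq:height}, $e_m$ precedes $e_{m-1}$. For $m\ge1$, the arc $\gamma_m$ between these two points is the $m$-th \emph{step} of $\gamma$. Since the points of $\gamma$ escape, the steps cover the part of $\gamma$ before $e_0$, except for the endpoint. The definition and Lemma \ref{lm:tail} give
\begin{equation}\label{eq:steps}
h\le Y+3\ \text{ on }f^j(\gamma_m)\text{ for }0\le j<m,\qquad Y+2<h<1100R\ \text{ on }f^m(\gamma_m).
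\end{equation}
As $f$ is injective on $\gamma$, the translates $\gamma+2k\pi$ are disjoint. For $w\in\gamma$ put
$$d(w)=\dist\Bigl(w,\bigcup_{k\ne0}(\gamma+2k\pi)\Bigr)\in(0,2\pi].$$

\begin{lemma}\label{lm:step}
Each step $\gamma_m$ is covered by at most $C\ell$ disks $D(w,d(w)/4)$ with $w\in\gamma_m$. In particular, its diameter is at most $C\ell$.
\end{lemma}
\begin{proof}
Let $g$ be the branch of $f^{-m}$ which maps the tail of $f^m(\gamma)$ into $\gamma$. Let $\Pi$ be the component of $\{h>Y+1\}$ containing $f^m(\gamma_m)$. Then $g(\Pi)$ misses $\gamma+2k\pi$ for $k\neq0$. Indeed, if $z\in g(\Pi)$ and $z-2k\pi\in\gamma$, then $f^m(z)\in\Pi\cap f^m(\gamma)$ lies on the tail. So $z\in\gamma$, which is impossible.

Let $u\in f^m(\gamma_m)$, $w=g(u)$ and $y=\dist(u,\partial\Pi)$. Koebe's theorems give $y|g'(u)|\le4d(w)$, and then $g(D(u,y/20))\subset D(w,d(w)/4)$. The arc $f^m(\gamma_m)$ has width at most $1$, and $1<y<1100R$ on it. So it is covered by $C\ell$ disks $D(u,y/20)$ centred on it, a bounded number for each dyadic range of $y$.
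\end{proof}

Let $w\in\gamma_m$ with $m>2q$. Since $F^2(\gamma)=F(\gamma)$, there is a point $w^+\in\gamma_{m-q}$ with
\begin{equation}\label{eq:shift}
F(w^+)=F^2(w).
\end{equation}
It is joined to $w$ through the $q+1$ steps $\gamma_m,\dots,\gamma_{m-q}$.

The same kind of estimate applies to any point that reaches a large height. Let $E(z)\in\{0,1,\dots,\infty\}$ be the least $i$ with $h(f^i(z))>Y+4$.

\begin{lemma}\label{lm:escape}
A point $z$ with $E(z)=i<\infty$ is joined to $\{h>Y+4\}$ by a curve of length at most $Ci\ell$ on which $E\le i$.
\end{lemma}
\begin{proof}
Let $i\ge1$. By \eqref{eq:size}, $Y+4<h(f^i(z))<3000R$. Join $f^i(z)$ vertically, within its half-plane, to a point $u'$ of height $3000R$. By \eqref{eq:size}, all preimages of $u'$ have height greater than $Y+4$. Let $g$ be the branch of $f^{-i}$ on this component of $\{h>Y\}$ with $g(f^i(z))=z$. Its image contains no two points differing by $2\pi$, so $|g'(u)|\le4\pi/(h(u)-Y)$ by Koebe's theorem. The image of the segment thus has length at most $C\ell$. On it $E\le i$, and $E(g(u'))\le i-1$. Induction finishes the proof.
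\end{proof}

\subsection{The rescaling limit}

Let $z_0,\dots,z_q=z_0$ run along the attracting cycle. The cycle attracts a critical value, so it lies in $K$. For $r>0$ put
$$r_0=r,\qquad r_{j+1}=\max_{|z-z_j|\le r_j}|f(z)-z_{j+1}|\quad(0\le j<q).$$
If $r_q<r$, the closed disks of radius $r_j$ about $z_j$ lie in the basin of the cycle. Then all $r_j<\pi$, because every closed disk of radius $\pi$ meets a translate of $L$. Fix the smallest $r$ for which $r_q=2r$ or $\max_{j<q}r_j=2\pi$. By the preceding remark, $r\le r_q\le2r$.

From now on indices are taken in $\{0,\dots,q-1\}$ modulo $q$. Put $A_j(z)=(z-z_j)/r_j$. The map $\hat f_j=A_{j+1}\circ f\circ A_j^{-1}$ satisfies $1\le\max_{\overline\D}|\hat f_j|\le2$ and has the form
$$\hat f_j(w)=\alpha_j\frac{\sin r_jw}{r_j}+\beta_j\frac{1-\cos r_jw}{r_j^2},\qquad \beta_j=\frac{f''(z_j)r_j^2}{r_{j+1}} .$$
The coefficients $\alpha_j,\beta_j$ are bounded by Cauchy's estimates. So we may assume that $r_j\to\rho_j\in[0,2\pi]$, that $\hat f_j$ converges locally uniformly on $\C$ to a nonconstant function $\phi_j$, and that the critical values $A_{j+1}(v_\pm)$ of $\hat f_j$ converge in $\hat\C$. The formula shows that there are four possibilities:
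\begin{enumerate}
\item[(i)] $\rho_j=0$ and $\phi_j$ is affine;
\item[(ii)] $\rho_j=0$ and $\phi_j$ is quadratic, and exactly one critical value has a finite limit;
\item[(iii)] $\rho_j>0$ and $\phi_j$ is of cosine type, and the critical values have different finite limits;
\item[(iv)] $\rho_j>0$ and $\phi_j(w)=\zeta_j+\eta_je^{\pm i\rho_jw}$, and both critical values tend to $\zeta_j$.
\end{enumerate}
Let $\Psi_j=\phi_{j+q-1}\circ\dots\circ\phi_j$ be the limit of $A_j\circ F\circ A_j^{-1}$. Then $\Psi_j(0)=0$ and $|\Psi_j'(0)|\le1$.

\begin{lemma}\label{lm:scale}
Some $\phi_j$ is not affine, and $r_j\ge R^{-C}$ for all $j$.
\end{lemma}
\begin{proof}
If all $\phi_j$ were affine, all $r_j$ would tend to $0$. Then $r$ was fixed by the condition $r_q=2r$, which gives $|\Psi_0'(0)|=2$, a contradiction.

By \eqref{eq:size}, $|f'|$ and $|f''|=|f-b|$ are at most $CR$ on $D(z_j,2\pi)$. So $r_{j+1}\le CRr_j$, and by going round the cycle all ratios $r_i/r_j$ are at most $R^C$. Choose $j$ with $\phi_j$ not affine. Either $\rho_j>0$, or $|\beta_j|\ge c$. In the second case $r_j\ge cr_{j+1}/(Rr_j)\ge R^{-C}$.
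\end{proof}

\subsection{Collision of the critical values}

\begin{proposition}\label{prop:collision}
Suppose that $A_j(v)$ has a finite limit for some $v\in\{v_+,v_-\}$. Then $A_j(v_+)$ and $A_j(v_-)$ have the same limit $\zeta$, and $\Psi_j^2(\zeta)=\Psi_j(\zeta)$.
\end{proposition}
\begin{proof}
Write $A=A_j$, $\Psi=\Psi_j$ and $\chi=A\circ f$. By \eqref{eq:shift},
\begin{equation}\label{eq:limit}
\text{if $\chi(w)$ and $\chi(w^+)$ both tend to $\zeta\in\C$, then }\Psi(\zeta)=\Psi^2(\zeta).
\end{equation}

\textbf{Case 1:} $\log(1/|a|)\ge\ell^2$. Then $|a|R^C=o(r_j)$ for every $C$, and $Y\ge\ell^2$. In particular $A(v_\pm)$ and $A(b)$ have the same limit $\zeta$. Choose $w\in L\cap\mathbb R$. If $w$ is the common endpoint of the two rays, \eqref{eq:shift} holds with $w^+=w$. Otherwise $w$ lies on a step $\gamma_m$. By Lemma \ref{lm:step}, $Y\le|w-e_0|\le Cm\ell$, so $m>2q$, and $h(w^+)\le C\ell$. In both situations $f(w)$ and $f(w^+)$ are within $|a|R^C$ of $b$. Now apply \eqref{eq:limit}.

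\textbf{Case 2:} $\log(1/|a|)<\ell^2$. Then $Y\le2\ell^2$, so $R=\sup_{K\cup\Gamma}|\re z|\le\wdt(L)+N$. Hence for one ray $\gamma$ of $L$, the part $\gamma^0$ before $e_0$ has width at least $R/3$. The projection $\re\gamma^0$ contains at least $cR^{1/2}$ intervals of length $R^{1/2}$, at distance at least $R^{1/2}$ from each other and from $\re e_0$.

\emph{An arc with short steps.} Give $\hat\C$ the spherical metric $|dz|/(1+|z|^2)$, of area $\pi$. For $w\in\gamma$ let $S(w)$ be the area of $\chi(D(w,d(w)/2))$, counted with multiplicity. Choose one point of $\gamma$ above each of our intervals. The corresponding disks are disjoint, and by the definition of $d$ their union embeds in $\C/2\pi\Z$. On this cylinder $\chi$ has degree two, so the areas $S(w)$ add up to at most $2\pi$. Hence one interval $I$ satisfies
$$S(w)\le CR^{-1/2}\qquad\text{for all }w\in\gamma\text{ with }\re w\in I .$$
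We use Dufresnoy's inequality (\cite[Theorem 6.1]{Hay64}): a meromorphic function on a disk of radius $\varrho$, whose image has area $S<\pi$, has spherical derivative at most $\varrho^{-1}\sqrt{S/(\pi-S)}$ at the centre. It shows that $\chi(D(w,d(w)/4))$ has spherical diameter at most $CR^{-1/4}$ for these $w$. By Lemma \ref{lm:step}, $\chi$ maps each step lying above $I$ to a set of spherical diameter at most $C\ell R^{-1/4}$.

Let $\tau$ be a subarc of $\gamma^0$, avoiding the endpoint, whose projection is the middle third of $I$. By Lemma \ref{lm:step}, each $w\in\tau$ lies on a step $\gamma_m$ with $m\ge cR^{1/2}/\ell$, and $\gamma_m,\dots,\gamma_{m-q}$ lie above $I$. So the spherical distance between $\chi(w)$ and $\chi(w^+)$ tends to $0$, uniformly on $\tau$. Also, by \eqref{eq:steps},
\begin{equation}\label{eq:slow}
E\ge cR^{1/2}/\ell\qquad\text{on the $G$-invariant set }f^{-1}(f(\tau)).
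\end{equation}
We may assume that $\chi(\tau)$ converges to a continuum in $\hat\C$. By \eqref{eq:limit}, $\Psi^2-\Psi$ vanishes at its finite points. This entire function is not identically zero, because $\Psi$ is not affine. So the continuum is a single point $\zeta$.

\emph{The point $\zeta$ is finite.} Suppose that $\zeta=\infty$. The nonlinear entire function $\Psi$ has a repelling periodic point, say of period $k$. Hence $F^k$ has a fixed point $z^*$, with $A(z^*)$ bounded and with multiplier of modulus at least $\kappa>1$, where $\kappa$ does not depend on the index. If $E>ikq$ throughout $D(z^*,r_j)$, then $|F^{ik}|\le CR$ there. Cauchy's estimate and Lemma \ref{lm:scale} then give $\kappa^i\le R^C$, that is, $i\le C\ell$. So there is $u\in D(z^*,r_j)$ with $E(u)\le C\ell$. This condition is open, so we can take $u$ off the straight line through $v_+$ and $v_-$.

Lift the segment $[v,u]$ by $f$, starting at a critical point $c_0$. The preimage of that straight line is $\mathbb R\cup\{\re z\in\pi\Z\}$, so the lift has width at most $\pi$. It avoids $f^{-1}(f(\tau))$, since $A([v,u])$ is bounded and $\chi(\tau)\to\infty$. Continue it to $\{h>Y+4\}$ by the curve of Lemma \ref{lm:escape}. This curve has length at most $C\ell^2$, and it avoids $f^{-1}(f(\tau))$ by \eqref{eq:slow}. Now add the reflection of the whole path in $c_0$. We obtain a curve of width at most $C\ell^2$ from $\{\im z<-Y-4\}$ to $\{\im z>Y+4\}$, all of whose translates by $2\pi\Z$ avoid $\tau$. But $\tau$ lies in $\{h\le Y+3\}$ and has width $R^{1/2}/3$, so it must cross one of these translates. This is a contradiction.

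\emph{Both critical values tend to $\zeta$.} The arc $\tau$ meets a vertical line through an even multiple of $\pi$, and one through an odd multiple. So $f(\tau)$ meets both half-lines $b\pm a[1,\infty)$. The segment joining two such points contains $v_+$ and $v_-$. Hence $A(v_\pm)\to\zeta$, and \eqref{eq:limit} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
Proposition \ref{prop:collision} excludes the possibilities (ii) and (iii). In case (iv) it shows that the only singular value $\zeta_j$ of $\phi_j$ is preperiodic under $\Psi_{j+1}$. So $\Psi_0$ is a composition of affine maps and at least one exponential. Its singular values are images of the points $\zeta_j$ under partial compositions, which semiconjugate $\Psi_{j+1}$ to $\Psi_0$. Thus $\Psi_0$ is a transcendental entire function with finite postsingular set and no critical points.

For a postsingularly finite entire function, every cycle is superattracting or repelling (see \cite[Theorem 7]{Ber93} and \cite[\S2]{Mih12}). However, $\Psi_0(0)=0$ and $0<|\Psi_0'(0)|\le1$. This contradiction proves the theorem.
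\end{proof}

\section{Boundedness of hyperbolic components}\label{sec:bounded}

\begin{lemma}\label{lm:typeA}
On every hyperbolic component of type A, in $\mathcal P$ or in $\Sp$, the function $\bigl|\log|a|\bigr|+|\im b|$ is unbounded.
\end{lemma}
\begin{proof}
Let $f$ lie in the component. The Fatou component containing $v_\pm$ is periodic. Let $z_0$ be its attracting point and $k$ its period. Let $D_0$ be a small round disk about $z_0$ in the Koenigs or B\"ottcher coordinate. We choose it to contain at most one critical value, with boundary disjoint from the postcritical set. The components $D_i$ of $f^{-ik}(D_0)$ containing $z_0$ exhaust the Fatou component. Let $D_n$ be the first one which contains both critical values. Each domain pulled back on the way to $D_n$ contains at most one critical value. So $D_n$ is simply connected, and $f^{nk}:D_n\to D_0$ is proper. A thin round annulus just inside $\partial D_0$ contains no postcritical point. Its preimage in $D_n$ is an annulus $W$ which surrounds $v_\pm$.

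For $s\ge1$, pull back the standard structure by $w\mapsto w|w|^{s-1}$ in the Koenigs or B\"ottcher coordinate, and spread it over the basin by $f$. Lemma \ref{lm:qc} gives a continuous path of maps $f_s=\omega_s\circ f\circ\omega_s^{-1}$. The path stays in our component. The annulus $\omega_s(W)$ has $s$ times the modulus of $W$. Hence the Fatou set of $f_s$ contains a disk centred at a critical value, of radius $\varrho_s|a_s|$, where $\varrho_s\to\infty$.

Suppose that $\bigl|\log|a_s|\bigr|+|\im b_s|$ is bounded. After conjugating by translations in $2\pi\Z$, a sequence $f_s$ with $s\to\infty$ converges in $\mathcal P$. A repelling periodic point of the limit persists under perturbation. This is incompatible with the growing disks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On a component of type B, C or D, $R$ is bounded by Lemma \ref{lm:adm} and Theorem \ref{thm:apriori}. Since $e^{-R}\le|a|\le\sqrt2R$ and $|b|\le\sqrt2R$, the component is relatively compact. Type A is covered by Lemma \ref{lm:typeA}.
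\end{proof}

\section{Parameterization of hyperbolic components in $\Sp$}\label{sec:param}

\subsection{Moving a critical value}\label{ss:move}

Let $v$ be a critical value of $f=f_{\lambda_0}$ which is attracted by an attracting cycle. Let $D=D(v,2\epsilon)$ and $D'=D(v,\epsilon)$, where $\epsilon$ is small. If $v$ is not periodic, no orbit returns to $D$. If $v$ is periodic, it is superattracting, and every return to $D$ lands in $D(v,\epsilon/2)$.

Take a smooth function $\eta$ supported in $D$ and equal to $1$ on $D'$. For small $t\in\C$ put $\xi_t(z)=z+t\eta(z)$ and $g_t=\xi_t\circ f$. Pull back the Beltrami coefficient of $\xi_t$ by the first visit of the $f$-orbit to $D$ at a positive time, and extend by zero. The result is $g_t$-invariant and holomorphic in $t$. Lemma \ref{lm:qc} gives maps
$$f_{\lambda_t}=\omega_t\circ g_t\circ\omega_t^{-1},\qquad\omega_0=\mathrm{id}.$$
Here $\omega_t$ is conformal on $D$ and on its forward images. The critical values of $f_{\lambda_t}$ are $\omega_t(v+t)$ and the image under $\omega_t$ of the other critical value of $f$. So $\lambda_t$ is holomorphic in $t$.

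\begin{lemma}\label{lm:smooth}
$\Sp$ is a smooth curve, closed in $\mathcal P$.
\end{lemma}
\begin{proof}
A superattracting cycle persists as an attracting cycle of the same period. So $\Sp$ is open and closed in the zero set of $\lambda\mapsto f_\lambda^p(0)$. Let $\lambda_0\in\Sp$, and move the last critical value $v=f^i(0)$ among $f(0),\dots,f^p(0)$. Then $f_{\lambda_t}^p(0)=\omega_t(f^{p-i}(v+t))$. Its derivative at $t=0$ is $(f^{p-i})'(v)$, which is nonzero by the choice of $i$.
\end{proof}

\subsection{Components of type B, C and D}

Let $\U$ be a component of type B, C or D in $\Sp$. By Lemma \ref{lm:adm} and Theorem \ref{thm:apriori}, $\overline\U$ is compact, and the sets $K$ and $\re\Gamma$ are uniformly bounded on $\U$. The boundary $\partial\U$ consists of non-hyperbolic parameters. It is nonempty, since $\C^2$ contains no compact curve. We define a holomorphic map $\Phi:\U\to\D$.

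For type D, $\Phi$ is the multiplier of the cycle attracting $v_-$.

For types B and C, let $U_j$ be the Fatou component containing $f^j(0)$, and $V$ the one containing $v_-$. Let $m\ge0$ be minimal such that $f^m(V)=U_0+2k\pi$ for some $k$. By Lemma \ref{lm:hyp}, $m$ and $k$ are constant on $\U$. Put $u(\lambda)=f_\lambda^m(v_-)-2k\pi$. None of $V,\dots,f^{m-1}(V)$ contains a critical point. Indeed, an even multiple of $\pi$ is excluded by the choice of $m$. An odd multiple would make $V$ periodic, of period at most $m$, and $U_0$ would again occur too early.

In type B, call the zeros of $u$ \emph{centres}. They are isolated, since $u\neq0$ on $\partial\U$. Away from them, $f^p(z)=\alpha z^2+\cdots$ with $\alpha\ne0$. There is then a unique conformal germ $\psi_\lambda$ with $\psi_\lambda(0)=0$ and $f^p(\psi_\lambda(\zeta))=\psi_\lambda(\zeta^2)$, and $\psi'_\lambda(0)=1/\alpha$. Whenever $v_-\notin\bigcup_jU_j$, as in type C, it extends to a conformal map $\D\to U_0$. In type B, suppose that it is univalent on $D(0,s)$ and omits $u$ there. Pulling back along the cycle extends it univalently to $D(0,\sqrt s)$. Since $u\in U_0$, this process eventually reaches $u$. In both types we can therefore put
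$$\Phi(\lambda)=\psi_\lambda^{-1}(u(\lambda)).$$
The function $\psi_\lambda$ is univalent on $D(0,|\Phi|)$ with values in $K$, so $|\Phi|\le C|\alpha|$. Thus $\Phi$ extends holomorphically by $0$ at the centres.

\begin{proposition}\label{prop:Phi}
For types C and D, $\Phi:\U\to\D$ is a conformal isomorphism. For type B, $\Phi$ is proper and unramified over $\D^*$, and $\U$ is a disk.
\end{proposition}
\begin{proof}
Suppose that $\lambda\to\lambda_0\in\partial\U$ along a sequence with $|\Phi|\le s<1$. In type D, the second cycle lies in $K$, so it converges along a subsequence to a second attracting cycle of $f_{\lambda_0}$. In types B and C, $f^{np}(u)=\psi_\lambda(\Phi^{2^n})$. For a fixed large $n$, this point lies in a small closed disk about $0$ contained in the basin of $f_{\lambda_0}$. In either case $\lambda_0$ is hyperbolic, a contradiction. So $\Phi$ is proper.

Let $\lambda_0\in\U$, not a centre of type B. We find a holomorphic path through $\lambda_0$ in $\U$ along which $\Phi$ has nonzero derivative. In types B and C, move $v_-$ as in \S\ref{ss:move}. The cycle of $0$ is unaffected, and $\psi_{\lambda_t}=\omega_t\circ\psi_{\lambda_0}$ near $0$. Hence
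$$\Phi(\lambda_t)=\psi_{\lambda_0}^{-1}\bigl(f^m(v_-+t)-2k\pi\bigr),$$
and $(f^m)'(v_-)\ne0$. In type D with $\Phi(\lambda_0)=0$, $v_-$ is periodic, say of period $n$. The same construction gives the return map $f^n+t$, so $\Phi(\lambda_t)=(f^n)''(v_-)t+O(t^2)$, with a nonzero linear term. In type D with $\Phi(\lambda_0)=\mu\ne0$, deform by $w\mapsto w|w|^{s-1}$ in the Koenigs coordinate, with complex $s$ near $1$. The new multiplier is $\mu|\mu|^{s-1}$.

So $\Phi$ is a covering of $\D$ in types C and D. In type B, $\U\setminus\Phi^{-1}(0)$ is a connected finite covering of $\D^*$. It is therefore a punctured disk, and $\U$ is a disk.
\end{proof}

\subsection{Components of type A}

\begin{proof}[Proof of Theorem \ref{thm:slices}]
In view of Lemmas \ref{lm:typeA} and \ref{lm:smooth} and Proposition \ref{prop:Phi}, only the last assertion remains. Let $p\ge2$. If a component of type A were bounded in $\C^2$, then by Lemma \ref{lm:typeA} it would contain maps with $a\to0$ and $b$ convergent. These maps tend to a constant. So they have an attracting fixed point whose immediate basin contains both critical values. This is impossible for $p\ge2$.

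For existence, let $\epsilon,c>0$ and $f(z)=i\epsilon(\cos z-1)-ic$. Then $f(iy)=ig(y)$, where $g(y)=\epsilon(\cosh y-1)-c$. Define $0=y_0<y_1<\cdots$ by $g(y_{j+1})=y_j$. For fixed $\epsilon$ we have $y_{p-1}>c$ for small $c$, and $y_{p-1}=O(\log c)$ for large $c$. So we can choose $c=y_{p-1}$, and then $0$ has exact period $p$.

From $\epsilon(\cosh c-1)=c+y_{p-2}<2c$ we get $c=O(\log(1/\epsilon))$ as $\epsilon\to0$. It also follows that $|f'|=O(\log(1/\epsilon))$ within distance $1$ of the cycle. For small $\epsilon$, $f^{p-1}$ therefore maps $D(v_+,3\epsilon)$ into $D(0,\sqrt\epsilon)$, and $f$ maps the latter disk into $D(v_+,\epsilon^2)$. So $D(v_+,3\epsilon)$ lies in the Fatou set. It contains $v_-$, so $f$ is of type A.
\end{proof}

\section{Boundaries of hyperbolic components of type C and D}\label{sec:jordan}

Let $\U\subset\Sp$ be of type C or D. We show that $\Phi$ extends continuously to $\overline\U$, and that its fibres over $\partial\D$ are points. Since $\overline\U$ is compact, $\Phi:\overline\U\to\overline\D$ is then a homeomorphism, which proves Theorem \ref{thm:jordan}. Once continuity is known, the fibre over $\theta\in\partial\D$ is the cluster set of $\Phi^{-1}$ at $\theta$. It is therefore a continuum, and it is a point if it is countable.

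\begin{lemma}\label{lm:countable}
Fix $n\ge1$ and $\theta\in\partial\D$. Only countably many $\lambda\in\partial\U$ admit a point $z$ with $f_\lambda^n(z)=z$ and $(f_\lambda^n)'(z)=\theta$. If $\U$ is of type C, then $v_-$ is preperiodic for only countably many $\lambda\in\partial\U$.
\end{lemma}
\begin{proof}
The two equations define an analytic subset of $\Sp\times\C$. It has countably many irreducible components, and each projects to a point or to an open subset of $\Sp$. Such an open set misses $\U$, and hence $\partial\U$. In type C, $v_-$ has an infinite orbit where $\Phi\ne0$. So no relation $f^{i+n}(v_-)=f^i(v_-)$ holds identically on $\U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jordan} for type D]
Let $n$ be the period of the second cycle. As $\lambda\to\lambda_0\in\partial\U$, this cycle stays bounded, and every limit of it is an indifferent cycle. A cosine map has at most two non-repelling cycles (\cite[Theorem 5]{EL92}), so $f_{\lambda_0}$ has only one indifferent cycle. Hence $\Phi(\lambda)$ tends to the derivative of $f^n_{\lambda_0}$ on that cycle. The fibres of the extension are countable by Lemma \ref{lm:countable}.
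\end{proof}

Now let $\U$ be of type C and $\lambda_0\in\partial\U$. The value $v_-$ is not attracted by the cycle of $0$, so $\psi_{\lambda_0}$ maps $\D$ conformally onto $U_0$. The uniform bound on $K$ shows that the orbits of $\overline{U_0}$ and of $v_\pm$ under $f_{\lambda_0}$ are bounded. We use three standard facts.
\begin{enumerate}
\item[(a)] Every periodic internal ray $\psi_{\lambda_0}([0,1)\theta)$ lands at a repelling or parabolic periodic point, by the argument of \cite[Theorem 18.10]{Mil06}. Different internal rays land at different points, by the maximum principle (compare \cite[Lemma 1.6]{Roe07}).
\item[(b)] Since the postcritical set is bounded, every periodic dynamic ray lands at a repelling or parabolic periodic point, and every such point is the landing point of a periodic dynamic ray (\cite[Theorem 1.4]{BR20}). Preperiodic rays land by pulling back.
\item[(c)] Suppose that the landing point of such a ray is eventually repelling and that its orbit contains no critical value. Then the closed ray moves holomorphically near $\lambda_0$. For the initial part this follows from the construction of the rays, for a compact middle part from finitely many pullbacks, and near the landing point from linearization.
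\end{enumerate}

\begin{lemma}\label{lm:cont}
$\Phi$ extends continuously to $\overline\U$.
\end{lemma}
\begin{proof}
Suppose that $\Phi$ has two limit values $\theta\ne\theta'$ at $\lambda_0$. There is at most one parabolic cycle, and the orbit of $v_-$ meets at most one cycle. By (a), we can choose periodic $\theta_1,\theta_2\in\partial\D$ separating $\theta$ from $\theta'$, whose internal rays land on repelling cycles disjoint from the orbit of $v_-$. Continue these internal rays to $\infty$ by dynamic rays, using (b). The resulting curve separates the plane and misses $u(\lambda_0)$.

By (c) the curve moves continuously, so $u(\lambda)$ stays on one side of it for $\lambda$ near $\lambda_0$. For $\lambda\in\U$, the two sides contain the images under $\psi_\lambda$ of the two sectors of $\D$ bounded by $\theta_1$ and $\theta_2$. Since $u=\psi_\lambda(\Phi)$, the value $\Phi(\lambda)$ stays in one sector. This is a contradiction.
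\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jordan} for type C]
Suppose that the fibre $X=\Phi^{-1}(\theta)$ over some $\theta\in\partial\D$ is not a point. By Lemma \ref{lm:countable}, there is $\lambda_0\in X$ for which no cycle is parabolic and $v_-$ is not preperiodic. Take $\lambda_n\to\lambda_0$ in $\U$.

By Lemma \ref{lm:adm}, for each $j$ the set $\Gamma$ of $f_{\lambda_n}$ contains a line separating $v_-$ from $U_j$. The points on the far end of a $q$-ray escape with a common address $s$ satisfying $\sigma^{2q}s=\sigma^qs$. So by \cite[Theorem 6.4]{RS08}, the $q$-ray is the closure of the dynamic ray with that address. Since $\re\Gamma$ is uniformly bounded, only finitely many addresses occur. We may assume that they do not depend on $n$.

By (b) and (c), the closed rays with these addresses move holomorphically over a disk $\mathcal N\ni\lambda_0$. The landing points of each pair agree at $\lambda_n$ for large $n$, and hence throughout $\mathcal N$. At $\lambda_0$ these lines miss $v_-$, which is neither escaping nor preperiodic. After shrinking $\mathcal N$, they separate $v_-$ from the points $f^j(0)$ for all $\lambda\in\mathcal N$. As they lie in the Julia set, $v_-\notin\bigcup_jU_j$ on $\mathcal N$.

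Consequently $\psi_\lambda:\D\to U_0$ is conformal for all $\lambda\in\mathcal N$. Fix $\lambda_1\in\mathcal N\cap\U$. Then $\psi_\lambda\circ\psi_{\lambda_1}^{-1}$ is a holomorphic motion of a Jordan domain. By the $\lambda$-lemma \cite{MSS83}, $\psi_\lambda(\zeta)$ extends continuously to $\mathcal N\times\overline\D$ and is holomorphic in $\lambda$. Passing to the limit in $u=\psi_\lambda(\Phi)$ gives $u(\lambda)=\psi_\lambda(\theta)$ on $X\cap\mathcal N$. This set accumulates at $\lambda_0$, so the identity holds on all of $\mathcal N$. But $u(\lambda_1)\in U_0$, whereas $\psi_{\lambda_1}(\theta)\in\partial U_0$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR20} A. M. Benini and L. Rempe, A landing theorem for entire functions with bounded post-singular sets, \emph{Geom. Funct. Anal.} 30 (2020), 1465--1530.

\bibitem{Ber93} W. Bergweiler, Iteration of meromorphic functions, \emph{Bull. Amer. Math. Soc.} 29 (1993), 151--188.

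\bibitem{BFR15} W. Bergweiler, N. Fagella and L. Rempe-Gillen, Hyperbolic entire functions with bounded Fatou components, \emph{Comment. Math. Helv.} 90 (2015), 799--829.

\bibitem{BH88} B. Branner and J. H. Hubbard, The iteration of cubic polynomials. I, \emph{Acta Math.} 160 (1988), 143--206.

\bibitem{Eps00} A. L. Epstein, Bounded hyperbolic components of quadratic rational maps, \emph{Ergodic Theory Dynam. Systems} 20 (2000), 727--748.

\bibitem{EL92} A. Eremenko and M. Lyubich, Dynamical properties of some classes of entire functions, \emph{Ann. Inst. Fourier} 42 (1992), 989--1020.

\bibitem{Hay64} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford, 1964.

\bibitem{MSS83} R. Ma\~n\'e, P. Sad and D. Sullivan, On the dynamics of rational maps, \emph{Ann. Sci. \'Ecole Norm. Sup.} 16 (1983), 193--217.

\bibitem{Mih12} H. Mihaljevi\'c-Brandt, Semiconjugacies, pinched Cantor bouquets and hyperbolic orbifolds, \emph{Trans. Amer. Math. Soc.} 364 (2012), 4053--4083.

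\bibitem{Mil06} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Mil09} J. Milnor, Cubic polynomial maps with periodic critical orbit. I, in \emph{Complex Dynamics}, A K Peters, 2009, 333--411.

\bibitem{NP22} H. Nie and K. M. Pilgrim, Bounded hyperbolic components of bicritical rational maps, \emph{J. Mod. Dyn.} 18 (2022), 533--553.

\bibitem{Par23} L. Pardo-Sim\'on, Topological dynamics of cosine maps, arXiv:2003.07250.

\bibitem{PZ} C. L. Petersen and S. Zakeri, Hausdorff limits of external rays: the topological picture, preprint.

\bibitem{QRWY15} W. Qiu, P. Roesch, X. Wang and Y. Yin, Hyperbolic components of McMullen maps, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015), 703--737.

\bibitem{QW26} W. Qiu and L. Wang, Hyperbolic components of cosine family with a fixed critical point, arXiv:2603.10554.

\bibitem{Rem09} L. Rempe, Rigidity of escaping dynamics for transcendental entire functions, \emph{Acta Math.} 203 (2009), 235--267.

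\bibitem{RS09} L. Rempe and D. Schleicher, Bifurcations in the space of exponential maps, \emph{Invent. Math.} 175 (2009), 103--135.

\bibitem{Roe07} P. Roesch, Hyperbolic components of polynomials with a fixed critical point of maximal order, \emph{Ann. Sci. \'Ecole Norm. Sup.} 40 (2007), 901--949.

\bibitem{RS08} G. Rottenfu{\ss}er and D. Schleicher, Escaping points of the cosine family, in \emph{Transcendental Dynamics and Complex Analysis}, Cambridge University Press, 2008, 396--424.

\bibitem{Slo91} Z. Slodkowski, Holomorphic motions and polynomial hulls, \emph{Proc. Amer. Math. Soc.} 111 (1991), 347--355.

\bibitem{Wan21} X. Wang, Hyperbolic components and cubic polynomials, \emph{Adv. Math.} 379 (2021), 107554.

\end{thebibliography}

\end{document}
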